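\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Heis}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title{Grothendieck pairs of closed aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct closed aspherical manifolds $M\subset N$ with residually finite fundamental groups such that $\pi_1M$ is a subgroup of infinite index in $\pi_1N$, yet the inclusion induces an isomorphism of profinite completions. Thus Grothendieck's question on profinite completions has a negative answer within the class of closed aspherical manifolds. We also show that one manifold can contain infinitely many such submanifolds, no two of them homotopy equivalent.
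\end{abstract}

\maketitle

\section{Introduction}

The finite covers of a space are governed by the profinite completion $\widehat G$ of its fundamental group $G$. When $G$ is residually finite, these covers detect every essential loop. One may then hope that a map which matches up the finite covers of two spaces is an isomorphism on fundamental groups. Grothendieck \cite{Gro} raised this possibility in 1970.

\begin{question}\label{q:original}
Let $u\colon P\to G$ be a homomorphism of finitely presented residually finite groups such that $\widehat u\colon\widehat P\to\widehat G$ is an isomorphism. Must $u$ be an isomorphism?
\end{question}

Such a map is injective. If it is not surjective, we call $P<G$ a \emph{Grothendieck pair}. Platonov and Tavgen' \cite{PT} found finitely generated pairs, and Bridson and Grunewald \cite{BG} answered Question~\ref{q:original} with finitely presented ones. Bridson \cite{Br16} then showed that one finitely presented group can contain infinitely many non-isomorphic finitely presented subgroups of this kind. For further examples see \cite{BL,BR,FF,Ech} and the survey \cite{Br25}.

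These constructions are algebraic, and they leave the following geometric form of the question.

\begin{question}\label{q:manifolds}
Let $f\colon M\to N$ be a map of closed aspherical manifolds with residually finite fundamental groups. If $f$ induces an isomorphism of their profinite completions, must it be a homotopy equivalence?
\end{question}

The answer is yes when $\dim N\le3$. Long and Reid \cite{LR} treated geometric $3$-manifolds, and Sun \cite{Sun} treated all of them. In higher dimensions, Jaikin-Zapirain and Lubotzky \cite{JL} ask the corresponding rigidity question for lattices in $\mathrm{SO}(n,1)$. Distinct aspherical manifolds can have \emph{abstractly} isomorphic completions \cite{Fun,Hem}, but those isomorphisms are not induced by maps. As far as we know, Question~\ref{q:manifolds} has remained open.

Part of our argument draws on Piwek's study \cite{Piw} of central extensions of $2$-orbifold groups by $\Z^n$. There an extension is replaced by its class in $H^2$. Goodness allows its completion to be read off from the reductions of that class modulo all integers, and non-rigidity appears when distinct orbits of classes merge after completion. Central extensions appear here twice. First, we identify the completion of a centreless manifold group with the completion of a central extension whose class we can write down. Second, following Piwek, we let orbits of Euler classes merge to obtain an infinite family.

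\subsection*{Original results}

All manifolds below are smooth. The main result answers Question~\ref{q:manifolds} in the negative.

\begin{thmx}
There are a closed connected aspherical manifold $N$ and a closed connected aspherical submanifold $M\subset N$ of dimension $6$ such that:
\begin{enumerate}
\item $\pi_1N$ is residually finite;
\item $\pi_1M\to\pi_1N$ is injective and its image has infinite index;
\item $\widehat{\pi_1M}\to\widehat{\pi_1N}$ is an isomorphism.
\end{enumerate}
Moreover $\pi_1M$ has trivial centre, while $N$ is a principal $T^r$-bundle, with $r\ge1$, over a product of two closed aspherical $5$-manifolds.
\end{thmx}

The difference in dimension is unavoidable. The subgroup in a Grothendieck pair has infinite index, so $\dim M<\dim N$ by Strebel's theorem \cite{Str}. Products with tori give examples with $M$ of any dimension at least $6$. Our $r$ is large, and we do not decide the cases $\dim M\le5$.

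The second result is the manifold version of the theorem of \cite{Br16}.

\begin{thmx}
There is a closed connected aspherical manifold $N'$ with residually finite fundamental group which contains closed connected aspherical $9$-dimensional submanifolds $M'_1,M'_2,\dots$ such that every $\pi_1M'_k<\pi_1N'$ is a Grothendieck pair, and the groups $\pi_1M'_k$ are pairwise non-isomorphic.
\end{thmx}

\subsection*{Structure of this article}

Section~\ref{sec:background} collects the background. Section~\ref{sec:fibre} shows that a fibre product over a group without finite quotients has the same completion as an explicit central extension.

The difficulty is to make the fibre product and its factors into manifolds at the same time. Section~\ref{sec:X} builds an aspherical $4$-manifold $X$ with no finite covers, whose universal cover is a product of two planes. Section~\ref{sec:resolution} modifies $X$ along a hypersurface in each of the two directions. This gives $5$-manifolds $M_1,M_2$ which map to $X$ and have residually finite fundamental groups.

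Section~\ref{sec:results} proves the theorems. The manifold $M$ is $M_1\times_XM_2$, and $N$ is a torus bundle over $M_1\times M_2$.

\section{Background}\label{sec:background}

\subsection{Profinite completions and goodness}

A homomorphism $P\to G$ induces an isomorphism of completions exactly when $\Hom(G,\Phi)\to\Hom(P,\Phi)$ is bijective for every finite group $\Phi$.

We say that $G$ induces the \emph{full profinite topology} on a subgroup $H$ if $\widehat H\to\widehat G$ is injective. Equivalently, every finite-index subgroup of $H$ contains $H\cap J$ for some finite-index $J\triangleleft G$. If such an $H$ is normal, then $1\to\widehat H\to\widehat G\to\widehat{G/H}\to1$ is exact.

A group $G$ is \emph{good} if $H^k(\widehat G;A)\to H^k(G;A)$ is an isomorphism for every $k$ and every finite module $A$. In a good group, each class of positive degree with finite coefficients vanishes on some finite-index subgroup. The following facts are standard; see \cite[I.2.6]{Ser} and \cite[Sections 3 and 6]{GJZ}.

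\begin{proposition}\label{prop:good}
Finitely generated free groups and closed surface groups are residually finite and good. Let $1\to H\to G\to D\to1$ be exact, where $H$ and $D$ are residually finite, good, and have finite classifying spaces. Then $G$ is residually finite and good, and it induces the full profinite topology on $H$.
\end{proposition}

\subsection{Central extensions}

Central extensions of a group $D$ by an abelian group $A$ are classified by $H^2(D;A)$, naturally in both variables. If $D$ is the fundamental group of a closed aspherical manifold and $A=\Z^r$, then the extension is the fundamental group of the principal $T^r$-bundle with the same class. The total space is again closed and aspherical.

If $D$ has trivial centre, any isomorphism between two central extensions of $D$ by $\Z$ preserves the kernel. The two classes then lie in one orbit of $\{\pm1\}\times\Aut(D)$; see \cite[Section 2.3]{Piw}.

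\begin{lemma}\label{lem:central}
Let $D$ be residually finite and let $e\in H^2(D;\Z^r)$. Suppose that for every $n\ge1$ the reduction of $e$ modulo $n$ vanishes on a finite-index subgroup of $D$. Then the central extension $G$ with class $e$ is residually finite.
\end{lemma}

\begin{proof}
The group $G/n\Z^r$ has a finite-index subgroup $D_n\times(\Z/n)^r$ with $D_n\le D$, so it is residually finite. Every non-trivial element of $G$ survives in one of these quotients.
\end{proof}

Throughout, $\Heis$ denotes the integral Heisenberg group. Its centre is generated by the commutator $\zeta$ of its two standard generators.

\subsection{Surface bundles}

\begin{lemma}\label{lem:bundle}
Let $D$ be the product of a circle and a closed orientable surface of positive genus. Let $W\to D$ be a bundle whose fibre $F$ is a compact connected orientable surface with boundary and $\chi(F)<0$. Let $\partial_0W$ be a boundary component which is a trivial circle bundle over a finite cover $D_0$ of $D$.

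Then $\pi_1W$ is residually finite and good, and $E=\pi_1\partial_0W$ embeds in it. Moreover $E$ is closed in the profinite topology of $\pi_1W$ and inherits the full profinite topology.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:good}, $\pi_1W$ is residually finite and good, and $\widehat{\pi_1F}$ embeds in $\widehat{\pi_1W}$. Write $E=\langle c\rangle\times\pi_1D_0$, where $c$ is a boundary curve of $F$. The group $\langle c\rangle$ embeds in the free group $\pi_1F$, and $\pi_1D_0$ has finite index in $\pi_1D$. Both inclusions remain injective after completion. Hence $E\to\pi_1W$ and $\widehat E\to\widehat{\pi_1W}$ are injective.

Distinct boundary curves of $F$ are not freely homotopic, so an element commuting with $c$ projects into $\pi_1D_0$. The centraliser of $c$ in $\pi_1F$ is $\langle c\rangle$. Thus $E$ is the centraliser of $c$ in $\pi_1W$, and centralisers in residually finite groups are closed.
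\end{proof}

\subsection{Lattices in products of trees}

Our actions on products of trees preserve the two factors and have no inversions. The following theorem is due to Burger and Mozes \cite{BM}; see \cite{Rat} for an explicit example.

\begin{theorem}\label{thm:BM}
There is an infinite simple group $\Lambda_0$ acting freely and cocompactly on a product of two regular trees of finite valence at least $6$, such that the quotient of each tree by $\Lambda_0$ is a single edge.
\end{theorem}

We also use the converse description of such quotients \cite{BM,Wise}. Suppose the edges of a connected square complex are divided into horizontal and vertical ones, and every link is the complete bipartite graph on these two classes. Then the universal cover is a product of two trees.

\section{Fibre products and central extensions}\label{sec:fibre}

The next lemma is the criterion of Platonov and Tavgen' \cite{PT}, as developed in \cite{BL,BG} and, for two different factors, in \cite{Br20}. We include a proof.

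\begin{lemma}\label{lem:PT}
Let $R$ be a group with no proper finite-index subgroups, all of whose central extensions split. Let $G_1,G_2\to R$ be surjections with fibre product $P'\le G_1\times G_2$. Then $\Hom(G_1\times G_2,\Phi)\to\Hom(P',\Phi)$ is bijective for every finite group $\Phi$.
\end{lemma}

\begin{proof}
Let $K_i$ be the kernel of $G_i\to R$. The quotients of $P'$ and of $G_1\times G_2$ by $K_1\times K_2$ are $R$ and $R\times R$, which have no proper finite-index subgroups. Two homomorphisms to $\Phi$ always agree on a subgroup of finite index. So a homomorphism from $P'$ or from $G_1\times G_2$ to $\Phi$ is determined by its restriction to $K_1\times K_2$. It therefore suffices, given $\varphi\colon P'\to\Phi$, to extend $\varphi|_{K_1\times K_2}$ to $G_1\times G_2$.

Since $P'$ maps onto $G_i$, the subgroup $J_i=K_i\cap\ker\varphi$ is normal in $G_i$. The group $G_i/J_i$ is an extension of $R$ by the finite group $\Phi_i=\varphi(K_i)$. The centraliser of $\Phi_i$ has finite index, so it maps onto $R$ and is a central extension of $R$. This extension splits, whence $G_i/J_i=\Phi_i\times R$. Thus $\varphi|_{K_i}$ extends to a homomorphism $G_i\to\Phi_i$. As $\Phi_1$ and $\Phi_2$ commute, the product of these two homomorphisms is the required extension.
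\end{proof}

Now let $Q$ be a finitely generated group with no proper finite-index subgroups. It is perfect, so it has a universal central extension $\widetilde Q$. The kernel is $A=H_2(Q;\Z)$, and the class $u\in H^2(Q;A)=\Hom(A,A)$ is the identity.

\begin{proposition}\label{prop:splitting}
Let $f_i\colon\Gamma_i\to Q$, for $i=1,2$, be surjections with fibre product $P$. Let $G$ be the central extension of $\Gamma_1\times\Gamma_2$ by $A$ with class
\begin{equation}\label{eq:class}
e=\pr_1^*f_1^*u-\pr_2^*f_2^*u .
\end{equation}
Then $G$ has a canonical splitting $P\to G$ over $P$, and this splitting induces an isomorphism $\widehat P\to\widehat G$.
\end{proposition}

\begin{proof}
Put $\widetilde\Gamma_i=\Gamma_i\times_Q\widetilde Q$, and let $A_0$ be the diagonal copy of $A$ in $\widetilde\Gamma_1\times\widetilde\Gamma_2$. Then $G=(\widetilde\Gamma_1\times\widetilde\Gamma_2)/A_0$. The fibre product $\widetilde P=\widetilde\Gamma_1\times_{\widetilde Q}\widetilde\Gamma_2$ contains $A_0$, and $\widetilde P/A_0=P$. This defines the splitting.

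Every central extension of $\widetilde Q$ splits. A finite quotient of $\widetilde Q$ coincides with the image of $A$, so it is both abelian and perfect, hence trivial. Thus Lemma~\ref{lem:PT} applies with $R=\widetilde Q$. Restricting its bijection to homomorphisms that kill $A_0$ gives $\Hom(G,\Phi)\cong\Hom(P,\Phi)$.
\end{proof}

\section{A $4$-manifold without finite covers}\label{sec:X}

We will replace the two trees of a Burger--Mozes lattice by surfaces. This could create new finite quotients. To prevent that, we first repeat the lattice three times in each direction. The idea is adapted from Wise's use of doubles to produce non-residually finite square complexes \cite{Wise}.

\subsection{Tripling the lattice}

\begin{lemma}\label{lem:lattice}
There is a group $\Lambda$ acting freely and cocompactly on a product $T_1\times T_2$ of locally finite trees, which has no proper finite-index subgroups and has $H^2(\Lambda;\Z)\ne0$. For each $T\in\{T_1,T_2\}$ there is a decomposition
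\[
\Lambda=\Lambda'*_B\Lambda'*_B\Lambda'
\]
into three copies of one group, amalgamated along the same subgroup $B$, such that:
\begin{enumerate}
\item the action on $T$ factors through the folding map $\Lambda\to\Lambda'$;
\item $\Lambda'$ has no proper finite-index subgroups, and $B$ acts freely on $T$;
\item $\Lambda'$ has three orbits of edges in $T$, and its vertex stabilisers are free of finite rank at least $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\K_0$ be the quotient square complex of Theorem~\ref{thm:BM}. Each tree maps onto its quotient edge $I=[0,1]$, which gives a map $\K_0\to I\times I$. The preimages of $\{t\}\times I$ and $I\times\{t\}$ are connected graphs, because $\Lambda_0$ is transitive on the points of each tree lying over $t$.

Let $\Theta$ consist of three copies of $I$ joined at $0$, and let $\Theta\to I$ be the fold. Let $\K'$ and $\K$ be the pullbacks of $\K_0$ to $\Theta\times I$ and $\Theta\times\Theta$. Their links are complete bipartite. So $\Lambda=\pi_1\K$ acts freely and cocompactly on a product of trees $T_1\times T_2$, all of whose valences are at least $6$. Each vertex of $\K$, with horizontal and vertical valences $d_1,d_2$, contributes $(1-d_1/2)(1-d_2/2)\ge4$ to $\chi(\K)$. Hence $H^2(\Lambda;\Z)\ne0$.

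By symmetry it suffices to treat the horizontal tree $T=T_1$. The complex $\K'$ consists of three copies of $\K_0$ glued along a connected graph. So $\Lambda'=\pi_1\K'$ is generated by copies of $\Lambda_0$, and has no proper finite-index subgroups. Likewise $\K$ consists of three copies of $\K'$ glued along the connected horizontal graph over $\Theta\times\{0\}$. Let $B$ be the fundamental group of this graph. This gives the decomposition and (2), and shows that $\Lambda$ has no proper finite-index subgroups.

The fold $\K\to\K'$ is bijective on the horizontal half-edges at each vertex. It therefore identifies the two horizontal trees, which gives (1).

The quotient $\Lambda'\backslash T$ is $\Theta$. A vertex stabiliser in $\Lambda'$ acts freely on the vertical tree of $\K'$. The quotient is a finite graph with at least two vertices, each of valence at least $6$. This gives (3).
\end{proof}

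\subsection{Replacing a tree by a surface}

A \emph{surface over $T$} is a surface $Y$ built from compact orientable surfaces $F_u$ of genus one, indexed by the vertices $u$ of $T$. The piece $F_u$ has one boundary circle $c_e$ for each edge $e$ at $u$, with a parametrised collar. The two circles labelled $e$ are identified, so that $c_e$ has a parametrised bicollar $c_e\times[-1,1]$.

An action of $\Lambda$ on $Y$ by diffeomorphisms is \emph{admissible} if each $g$ maps $F_u$ to $F_{gu}$, and maps the bicollar of $c_e$ to that of $c_{ge}$ preserving the parametrisation. The pairs consisting of an element of $\Lambda$ and a lift of its action to $\widetilde Y$ form an extension
\[
1\to\pi_1Y\to L\to\Lambda\to1 .
\]

\begin{lemma}\label{lem:surface}
For each $T\in\{T_1,T_2\}$ there is a surface $Y$ over $T$, with an admissible action of $\Lambda$, such that no proper finite-index subgroup of $\pi_1Y$ is normal in $L$.
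\end{lemma}

\begin{proof}
\emph{Constructing actions.} Choose representatives $v$ for the $\Lambda'$-orbits of vertices. For each $u$ in the orbit of $v$, choose $\tau(u)\in\Lambda'$ with $\tau(u)v=u$. Since $B$ acts freely, we may arrange that $\tau(v)=1$ and that $\tau(bu)=b\tau(u)$ for $b\in B$.

Choose oriented pieces $F_v$, with collars parametrised compatibly with the orientation. Let $F_u$ be a copy of $F_v$ in which the label $e$ is replaced by $\tau(u)e$. These pieces define $Y$.

Suppose that for each $v$ we have an action $\rho_v$ of the stabiliser $\Lambda'_v$ on $F_v$, which permutes the parametrised collars as $\Lambda'_v$ permutes the edges at $v$. Letting $g$ map $F_u$ to $F_{gu}$ by $\rho_v(\tau(gu)^{-1}g\tau(u))$ defines an admissible action of $\Lambda'$. Its restriction to $B$ does not depend on the $\rho_v$. So any three families $\rho^1,\rho^2,\rho^3$ define an admissible action of $\Lambda$.

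\emph{Choosing the three families.} Fix $v$ and a free basis $a_0,a_1,\dots$ of $\Lambda'_v$. Choose a one-holed torus $O_v\subset F_v$ away from the collars, and simple closed curves $\gamma,\gamma_0\subset O_v$ crossing once.

Let $e_1,e_2,e_3$ represent all $\Lambda'_v$-orbits of edges at $v$, with repetition if necessary. For $j=1,2,3$, choose a non-separating simple closed curve $\gamma_j$ which bounds a pair of pants together with $\gamma$ and $c_{e_j}$. For $0\le j\le3$, choose a diffeomorphism $h_j$ of $F_v$ which is the identity on the collars and carries $\gamma$ to $\gamma_j$. Let $t_\gamma$ be the Dehn twist about $\gamma$, supported in $O_v$.

Let $\rho^1_v$ send each basis element to any diffeomorphism which permutes the collars as required and is the identity on $O_v$. Put
\[
\rho^2_v(a_0)=\rho^1_v(a_0)\,t_\gamma,\qquad
\rho^3_v(a_j)=\rho^1_v(a_j)\,h_j\quad(0\le j\le3).
\]
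On all other basis elements, let $\rho^2_v$ and $\rho^3_v$ agree with $\rho^1_v$.

\emph{Finite-index subgroups.} Let $J\le\pi_1Y$ have finite index and be normal in $L$. Conjugation gives a homomorphism $\kappa$ from $L$ to the finite group $\Aut(\pi_1Y/J)$.

Remove the interiors of all copies of the $O_v$ from $Y$. The result $Y^-$ is connected and $\pi_1$-injective. The first two copies of $\Lambda'$ preserve it and act on it in the same way. Fix $v$ and a base point in $F_v\cap Y^-$, and let $\widetilde Y^-$ be the component of the preimage of $Y^-$ through its chosen lift.

For $j=1,2$, let $L^j\le L$ consist of the elements over the $j$th copy of $\Lambda'$ that preserve $\widetilde Y^-$. There is an isomorphism $\iota\colon L^1\to L^2$, covering the identity of $\Lambda'$, such that $x$ and $\iota(x)$ agree on $\widetilde Y^-$. It is the identity on $\pi_1Y^-$.

The subgroup of $L^1$ on which $\kappa$ and $\kappa\circ\iota$ agree has finite index and contains $\pi_1Y^-$. Since $L^1/\pi_1Y^-=\Lambda'$ has no proper finite-index subgroups, this subgroup is all of $L^1$.

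Take $x\in L^1$ over $a_0$. Then $x^{-1}\iota(x)$ acts trivially on $\pi_1Y/J$. It fixes $\widetilde Y^-$ pointwise, and it covers a diffeomorphism whose restriction to $F_v$ is $t_\gamma$. So $t_\gamma(d)d^{-1}\in J$ for every based loop $d$ in $F_v$. Taking $d$ to cross $\gamma$ once shows that the conjugacy class of $\gamma$ lies in $J$.

The set of free homotopy classes lying in $J$ is $\Lambda$-invariant, and each $h_j$ is the restriction to $F_v$ of an element of $\Lambda$. Hence $J$ contains $\gamma_0,\dots,\gamma_3$, and therefore also $c_{e_1},c_{e_2},c_{e_3}$. Varying $v$ and translating, we find that $J$ contains every $c_e$, as well as the copies of $\gamma$ and $\gamma_0$ in every piece. These curves normally generate $\pi_1Y$.
\end{proof}

\subsection{The manifold}

Let $Y_1,Y_2$ be given by Lemma~\ref{lem:surface}, with extensions $L_1,L_2$. Sending collars to half-edges, and the rest of each piece to its vertex, gives proper equivariant maps $Y_i\to T_i$. So $\Lambda$ acts freely, properly and cocompactly on $Y_1\times Y_2$. Put
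\[
X=\Lambda\backslash(Y_1\times Y_2),\qquad Q=\pi_1X=L_1\times_\Lambda L_2 .
\]
This is a closed aspherical $4$-manifold with universal cover $\widetilde Y_1\times\widetilde Y_2$.

Let $Z_1\subset X$ be the image of $\bigcup_ec_e\times Y_2$, with its bicollar $Z_1\times[-1,1]$. Let $X_1^\circ$ be the complement of $Z_1\times(-1,1)$. Define $Z_2$ and $X_2^\circ$ symmetrically.

The stabiliser $\Lambda_e$ of an edge of $T_1$ fixes the bicollar of $c_e$ pointwise, and acts freely and cocompactly on $Y_2$. It preserves the orientation of $Y_2$, because $\Lambda$ has no subgroup of index two. So each component of $Z_1$ is a product
\[
S^1\times(\Lambda_e\backslash Y_2)
\]
of a circle and a closed orientable surface of genus at least two. Each component of $X_1^\circ$ is an $F_v$-bundle over a closed orientable surface $\Lambda_v\backslash Y_2$. The same statements hold with the indices exchanged.

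\begin{proposition}\label{prop:X}
The group $Q$ has no proper finite-index subgroups, and $H_2(Q;\Z)\cong\Z^r$ for some $r\ge1$. There is a non-zero class $w\in H^2(X;\Z)$ which vanishes on both $X_1^\circ$ and $X_2^\circ$.
\end{proposition}

\begin{proof}
Let $J\triangleleft Q$ have finite index. As $Q$ maps onto $L_i$, the subgroup $J\cap\pi_1Y_i$ is normal in $L_i$. By Lemma~\ref{lem:surface}, $J$ contains $\pi_1Y_1\times\pi_1Y_2$. The quotient of $Q$ by this product is $\Lambda$, so $J=Q$.

It follows that $X$ is orientable and $H_1(X;\Z)=0$. By Poincar\'e duality, $H_2(X;\Z)\cong H^2(X;\Z)\cong\Hom(H_2(X;\Z),\Z)$ is free abelian.

Lemma~\ref{lem:surface} also shows that there is no non-zero $\Lambda$-invariant homomorphism $\pi_1Y_i\to\Z$. By the five-term exact sequence, inflation $H^2(\Lambda;\Z)\to H^2(Q;\Z)$ is injective. Let $w$ be the inflation of a non-zero class; in particular $r\ge1$. The fundamental group of each component of $X_i^\circ$ maps into a vertex stabiliser of $\Lambda$ on $T_i$. This stabiliser is free, so $w$ vanishes on $X_i^\circ$.
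\end{proof}

\section{Restoring residual finiteness}\label{sec:resolution}

The pieces of $X_i^\circ$ have many finite covers, but these cannot be matched across $Z_i$. We now insert along $Z_i$ a manifold whose two boundary components can be covered independently.

\subsection{A surface bundle with independent boundary components}

As in the Atiyah--Kodaira construction, the building blocks come from disjoint graphs in a product with a surface.

\begin{lemma}\label{lem:U}
Let $Z=S^1\times\Sigma$, where $\Sigma$ is a closed oriented surface of positive genus. There is a bundle $U\to Z$ with the following properties.
\begin{enumerate}
\item The fibre $C$ is a compact connected orientable surface with two boundary circles and $\chi(C)<0$.
\item The boundary of $U$ has two components $\partial_\pm U$, each identified over $Z$ with $Z\times S^1$.
\item Write $E_\pm=\pi_1\partial_\pm U=\pi_1Z\times\Z$. There are homomorphisms $\varphi_\pm\colon\pi_1U\to\pi_1Z\times\Heis$ such that $\varphi_\pm(g,n)=(g,\zeta^n)$ on $E_\pm$, and $\varphi_\pm(E_\mp)=1$.
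\end{enumerate}
\end{lemma}

\begin{proof}
Let $g,h\colon Z\to\Sigma$ be smooth maps with $g(z)\ne h(z)$ for all $z$. Let $W(g,h)$ be obtained from $Z\times\Sigma$ by replacing each of the two graphs by its normal circle bundle. It is a bundle over $Z$ whose fibre is $\Sigma$ with two holes. Its boundary components are the pullbacks under $g$ and $h$ of the unit tangent bundle of $\Sigma$; call them the $g$-end and the $h$-end. The second projection induces a map $W(g,h)\to\Sigma$. On the two ends this map equals $g\circ\pr_Z$ and $h\circ\pr_Z$.

Identify $S^1$ with a non-separating curve in $\Sigma$. Choose a smooth retraction $\varrho\colon\Sigma\to S^1$ and a point $p\notin S^1$. Let $\sigma\colon\Sigma\to\Sigma$ be $\varrho$ followed by the half-turn of $S^1$. Then $\sigma$ has no fixed points, and its image misses $p$. For any smooth $g\colon Z\to\Sigma$ we can therefore form
\[
W_g=W(\sigma g,g)\cup W(g,\sigma g)\cup W(\sigma g,p).
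\]
Here the first two pieces are glued along their $g$-ends, and the last two along their $\sigma g$-ends, by the identity. The two remaining ends are trivial circle bundles, since $\sigma g$ and $p$ factor through a circle and a point. Fix trivialisations of them.

Define $\psi_g\colon W_g\to\Sigma$ to be $g\circ\pr_Z$ on the first piece and the second projection on the other two. These maps agree on the glued ends. Thus $\psi_g$ equals $g\circ\pr_Z$ on the initial end of $W_g$, and is constant on the terminal end.

Let $g_1\colon Z\to S^1\subset\Sigma$ and $g_2\colon Z\to\Sigma$ be the two projections. Form $U_0$ by gluing the terminal end of $W_{g_1}$ to the initial end of $W_{g_2}$. Extend $\psi_{g_1}$ over $W_{g_2}$ by the constant $p$, and extend $\psi_{g_2}$ over $W_{g_1}$ by $g_2\circ\pr_Z$. The map
\[
\Psi=(\varrho\circ\psi_{g_1},\ \psi_{g_2})\colon U_0\to S^1\times\Sigma=Z
\]
equals $\pr_Z$ on the initial end of $U_0$, and is constant on the terminal end.

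Let $C_0$ be a torus with two holes. There is a homomorphism $\theta\colon\pi_1C_0\to\Heis$ sending the first boundary curve to $\zeta$ and the second to $1$. Form $U_1$ by gluing the second boundary component of $Z\times C_0$ to the initial end of $U_0$. By van Kampen's theorem, $\id\times\theta$ and $(\Psi_*,1)$ combine to a homomorphism
\[
\varphi\colon\pi_1U_1\to\pi_1Z\times\Heis .
\]
It is $(g,n)\mapsto(g,\zeta^n)$ on the initial end of $U_1$, and is trivial on the terminal end.

Finally, let $U$ be the double of $U_1$ along its terminal end. Let $\varphi_-$ be $\varphi$ on the first half and trivial on the second. Define $\varphi_+$ symmetrically.
\end{proof}

\subsection{The manifolds $M_1$ and $M_2$}

Fix $i\in\{1,2\}$. For each component $Z$ of $Z_i$, take a bundle $U_Z$ as in Lemma~\ref{lem:U}. Define the closed $5$-manifold
\[
M_i=(X_i^\circ\times S^1)\ \cup\ \bigsqcup_ZU_Z ,
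\]
where $\partial_\pm U_Z=Z\times S^1$ is glued to $Z\times\{\pm1\}\times S^1$.

Choose fibrewise collars of $\partial_\pm U_Z$. They reduce the structure group of $U_Z$ to diffeomorphisms of $C$ that are the identity on its collars. Choose a smooth function $\eta\colon U_Z\to[-1,1]$ which vanishes outside the collars and depends only on the collar coordinate $t$ inside them, with $\eta=\pm(1-t)$ near $\partial_\pm U_Z$. Define a smooth map
\[
f_i\colon M_i\to X
\]
to be the projection on $X_i^\circ\times S^1$, and $(\pr_Z,\eta)\colon U_Z\to Z\times[-1,1]$ on $U_Z$. Write $\Gamma_i=\pi_1M_i$, and denote the induced map $\Gamma_i\to Q$ by $f_i$ as well.

\begin{lemma}\label{lem:cover}
There are connected aspherical $3$-manifolds $S_1,S_2$ and smooth maps $k_i\colon S_i\to\widetilde Y_i$ such that the pullbacks of $f_1$ and $f_2$ to the universal cover of $X$ are
\begin{align*}
k_1\times\id&\colon S_1\times\widetilde Y_2\to\widetilde Y_1\times\widetilde Y_2,\\
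\id\times k_2&\colon\widetilde Y_1\times S_2\to\widetilde Y_1\times\widetilde Y_2 .
\end{align*}
In particular $M_i$ is connected and aspherical, and $f_i\colon\Gamma_i\to Q$ is onto with kernel $\pi_1S_i$.
\end{lemma}

\begin{proof}
Take $i=1$. The bicollars in $Y_1$ lift to disjoint strips $\ell\times[-1,1]$ in $\widetilde Y_1$, where each $\ell$ is a line. The complement $\widetilde Y_1^\circ$ of the open strips has contractible components.

Each lift of a component $Z$ of $Z_1$ has the form $\ell\times\widetilde Y_2$, and so is contractible. Over it the bundle $U_Z$ has a trivialisation $\ell\times C\times\widetilde Y_2$ extending the given one on the collars. In this trivialisation $\eta$ depends only on the point of $C$. This gives the stated form, with
\[
S_1=(\widetilde Y_1^\circ\times S^1)\cup\bigsqcup_\ell(\ell\times C).
\]
The space $S_1$ is a tree of aspherical spaces glued along $\pi_1$-injective annuli $\ell\times S^1$. Hence it is connected and aspherical.
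\end{proof}

\subsection{Finite quotients of $\Gamma_i$}

Fix $i$ and write $\Gamma=\Gamma_i$. This is the fundamental group of a finite bipartite graph of groups. The \emph{old} vertices correspond to the components of $X_i^\circ\times S^1$, and the \emph{new} vertices to the $U_Z$. The two edge groups at a new vertex are $E_-$ and $E_+$.

Lemma~\ref{lem:bundle} applies to every vertex space and each of its boundary components. For an old vertex, the base of the bundle is $(\Lambda_v\backslash Y_{3-i})\times S^1$. For a new vertex it is $Z$.

The next proof follows Baumslag's method of compatible finite quotients \cite{Bau}.

\begin{proposition}\label{prop:RF}
The group $\Gamma$ is residually finite. For every finite abelian group $A$, every class in $H^2(\Gamma;A)$ vanishes on a finite-index subgroup.
\end{proposition}

\begin{proof}
Suppose we are given a finite-index normal subgroup $J_x^0$ of each vertex group $\Gamma_x$. We claim that there are finite-index normal subgroups $J_x\le J_x^0$ of $\Gamma_x$ such that $J_x\cap E=J_y\cap E$ whenever $E$ is the group of an edge joining $x$ to $y$.

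Old vertex groups induce the full profinite topology on their edge groups. So for each old vertex $x$ we can choose $J_x\le J_x^0$ with $J_x\cap E\le J_y^0\cap E$ for every edge from $x$ to a new vertex $y$.

Now let $y$ be a new vertex, with neighbours $x_\pm$, and put $J_\pm=J_{x_\pm}\cap E_\pm$. Since $\zeta$ is central, $\varphi_\pm(J_\pm)$ is normal in $\pi_1Z\times\Heis$. The quotient is an extension of $\Z^2$ by the finite group $E_\pm/J_\pm$, so it is residually finite. Hence it has a finite quotient in which $E_\pm/J_\pm$ embeds. Composing with $\varphi_\pm$ gives a homomorphism $\psi_\pm$ from $\Gamma_y$ to a finite group with
\[
\ker\psi_\pm\cap E_\pm=J_\pm,\qquad E_\mp\le\ker\psi_\pm .
\]
Then $J_y=J_y^0\cap\ker\psi_-\cap\ker\psi_+$ meets $E_\pm$ in $J_\pm$. This proves the claim.

The claim gives a homomorphism from $\Gamma$ to the fundamental group of a finite graph of finite groups, with vertex groups $\Gamma_x/J_x$. That group is virtually free, hence residually finite, and its vertex groups embed in it. So $\Gamma$ induces the full profinite topology on its vertex groups, and therefore on its edge groups.

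Let $g\in\Gamma$ be non-trivial and written in reduced form. Vertex groups are residually finite, and edge groups are closed in them. We can therefore choose the $J_x^0$ so that non-trivial syllables of $g$ remain non-trivial, and syllables outside an edge group remain outside its image. The image of $g$ is then reduced and non-trivial. Thus $\Gamma$ is residually finite.

Finally, let $\xi\in H^2(\Gamma;A)$. The vertex groups are good and inherit the full profinite topology. So there is a finite-index $\Gamma'\triangleleft\Gamma$ such that $\xi$ vanishes on all vertex stabilisers of $\Gamma'$ in the Bass--Serre tree. By the Mayer--Vietoris sequence, $\xi|_{\Gamma'}$ is the coboundary of a finite family of homomorphisms $\xi_e\colon\Gamma'_e\to A$, one for each $\Gamma'$-orbit of edges. Choose a finite-index $\Gamma''\triangleleft\Gamma$ inside $\Gamma'$ with $\Gamma''\cap\Gamma'_e\le\ker\xi_e$ for all these $e$. By naturality of the Mayer--Vietoris sequence, $\xi|_{\Gamma''}=0$.
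\end{proof}

\begin{lemma}\label{lem:extra}
The group $\Gamma_i$ has trivial centre, and the class $w$ of Proposition~\ref{prop:X} satisfies $f_i^*w=0$.
\end{lemma}

\begin{proof}
The underlying graph of the graph of groups is a subdivision of $\Lambda\backslash T_i$. This is a tree, since $\Lambda$ does not map onto $\Z$. Each edge group is proper in both adjacent vertex groups, so each edge splits $\Gamma_i$ as a non-trivial amalgam. A central element therefore lies in every edge group. But $E_-\cap E_+=1$, because $\varphi_-$ is injective on $E_-$ and trivial on $E_+$.

Since $w$ vanishes on $X_i^\circ$, it comes from
\[
H^2(X,X_i^\circ)=\bigoplus_ZH^2\big(Z\times[-1,1],\,Z\times\{\pm1\}\big).
\]
Each element of a summand is the coboundary of a class $(\nu,0)\in H^1(Z\times\{-1\})\oplus H^1(Z\times\{1\})$. Its pullback to $H^2(U_Z,\partial U_Z)$ is the coboundary of $(\pr_Z^*\nu,0)\in H^1(\partial U_Z)$. This last class extends over $U_Z$, as the composite of $\varphi_-$, the projection to $\pi_1Z$, and $\nu$. So its coboundary is zero, and $f_i^*w=0$.
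\end{proof}

\section{Grothendieck pairs of manifolds}\label{sec:results}

\subsection{The first pair}

\setcounter{thmx}{0}
\begin{thmx}
There are a closed connected aspherical manifold $N$ and a closed connected aspherical submanifold $M\subset N$ of dimension $6$ such that:
\begin{enumerate}
\item $\pi_1N$ is residually finite;
\item $\pi_1M\to\pi_1N$ is injective and its image has infinite index;
\item $\widehat{\pi_1M}\to\widehat{\pi_1N}$ is an isomorphism.
\end{enumerate}
Moreover $\pi_1M$ has trivial centre, while $N$ is a principal $T^r$-bundle, with $r\ge1$, over a product of two closed aspherical $5$-manifolds.
\end{thmx}

\begin{proof}
By Lemma~\ref{lem:cover}, the maps $f_1$ and $f_2$ are transverse. Hence
\[
M=\{(m_1,m_2)\in M_1\times M_2\mid f_1(m_1)=f_2(m_2)\}
\]
is a closed submanifold of dimension $5+5-4=6$.

The pullback of the universal cover of $X$ to $M$ is the fibre product of $k_1\times\id$ and $\id\times k_2$, which is $S_1\times S_2$. So $M$ is connected and aspherical, and there is an exact sequence
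\[
1\to\pi_1S_1\times\pi_1S_2\to\pi_1M\to Q\to1 .
\]
The two projections map $\pi_1M$ to $P=\Gamma_1\times_Q\Gamma_2$. This map is an isomorphism on the kernel and on the quotient in the sequence above, so $\pi_1M=P$. Since $P$ maps onto both $\Gamma_i$, its centre is trivial by Lemma~\ref{lem:extra}.

By Proposition~\ref{prop:X}, $A=H_2(Q;\Z)\cong\Z^r$ with $r\ge1$. Let $X^u\to X$ be the principal $T^r$-bundle with class $u$, so that $\pi_1X^u=\widetilde Q$. Put
\[
N=(f_1^*X^u\times f_2^*X^u)/T^r ,
\]
where $T^r$ acts diagonally. This is the principal $T^r$-bundle over $M_1\times M_2$ with the class $e$ of \eqref{eq:class}. It is closed and aspherical, and its fundamental group is the group $G$ of Proposition~\ref{prop:splitting}.

Over $M$ the two pullbacks of $X^u$ coincide, so the diagonal defines a section $M\to N$. This is an embedding, and it induces the splitting $P\to G$ of Proposition~\ref{prop:splitting}. That gives (3) and the injectivity in (2). The index is infinite, because the cosets of $P$ in $\Gamma_1\times\Gamma_2$ are already in bijection with $Q$.

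By Proposition~\ref{prop:RF}, the group $\Gamma_1\times\Gamma_2$ is residually finite. By the same proposition, each $f_i^*u$ vanishes modulo any given $n$ on a finite-index subgroup of $\Gamma_i$. So $e$ satisfies the hypothesis of Lemma~\ref{lem:central}, which gives (1).
\end{proof}

\subsection{Twisting the Euler class}

The group $\widehat P=\widehat G$ has a large centre, although $P$ has none. Automorphisms which shear along this centre identify Euler classes that no discrete automorphism identifies.

\begin{thmx}
There is a closed connected aspherical manifold $N'$ with residually finite fundamental group which contains closed connected aspherical $9$-dimensional submanifolds $M'_1,M'_2,\dots$ such that every $\pi_1M'_k<\pi_1N'$ is a Grothendieck pair, and the groups $\pi_1M'_k$ are pairwise non-isomorphic.
\end{thmx}

\begin{proof}
We keep the notation of the previous proof. Regard $w\in H^2(Q;\Z)$ as a non-zero homomorphism $A\to\Z$. By Lemma~\ref{lem:extra},
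\[
w_*e=\pr_1^*f_1^*w-\pr_2^*f_2^*w=0 .
\]
So $w$ extends to a homomorphism $y\colon G\to\Z$. Choose $z\in A$ with $m=y(z)>0$.

Let $\Sigma$ be a closed oriented surface of genus two, with fundamental group $\Delta$. Choose $\lambda,\mu\in H^1(\Delta;\Z)$ such that $\lambda\cup\mu$ generates $H^2(\Delta;\Z)$. For $k\ge1$, define an automorphism of $G\times\Delta$ by
\[
\alpha_k(g,\delta)=(gz^{k\lambda(\delta)},\delta).
\]
It is induced by a diffeomorphism $\beta_k$ of $N\times\Sigma$. Indeed, choose a smooth map $\Sigma\to T^r$ inducing $\delta\mapsto z^{k\lambda(\delta)}$, and let it act on $N$.

Let $N'$ be the circle bundle over $N\times\Sigma$ with Euler class $y\cup\mu$. Let $M'_k$ be its restriction to $\beta_k(M\times\Sigma)$. These manifolds are closed and aspherical, and $\dim M'_k=9$. The group $P_k=\pi_1M'_k$ has infinite index in $G'=\pi_1N'$. It is the central extension of $P\times\Delta$ by $\Z$ whose class is the restriction of
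\[
c_k=\alpha_k^*(y\cup\mu)=y\cup\mu+km\,\lambda\cup\mu .
\]

\emph{The completions agree.} The extension $G'$ is the pullback of $\Heis\to\Z^2$ along $(y,\mu)$. It embeds in $G\times\Delta\times\Heis$, so it is residually finite. Its central subgroup $\Z$ maps isomorphically onto $\langle\zeta\rangle$. The Heisenberg groups over the rings $\Z/n$ then show that both $G'$ and $P_k$ induce the full profinite topology on $\Z$. We obtain a diagram with exact rows
\[
\begin{tikzcd}
0\ar[r]&\widehat\Z\ar[r]\ar[d,equal]&\widehat{P_k}\ar[r]\ar[d]&\widehat P\times\widehat\Delta\ar[r]\ar[d]&1\\
0\ar[r]&\widehat\Z\ar[r]&\widehat{G'}\ar[r]&\widehat G\times\widehat\Delta\ar[r]&1 .
\end{tikzcd}
\]
The right-hand map is the isomorphism given by Theorem~A, followed by $\widehat{\alpha_k}$. So the middle map is an isomorphism.

\emph{The groups differ.} Suppose $P_k\cong P_l$. As $P\times\Delta$ has trivial centre, there is $\phi\in\Aut(P\times\Delta)$ with $\phi^*c_l=\pm c_k$.

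The subgroup $\phi(\Delta)$ is the centraliser of $\phi(P)$. Centralisers in a direct product split, so
\[
\phi(\Delta)=(\phi(\Delta)\cap P)\times(\phi(\Delta)\cap\Delta).
\]
The group $\Delta$ is directly indecomposable, and $\phi(\Delta)$ is a direct factor of $P\times\Delta$. Hence either $\phi(\Delta)\le P$ or $\phi(\Delta)=\Delta$.

The class $c_l$ vanishes on $P$, and restricts to $lm$ times a generator on $\Delta$. Restricting $\phi^*c_l=\pm c_k$ to $\Delta$ therefore gives $km=0$ in the first case, and $km=lm$ in the second. Since $k,m\ge1$, we conclude that $k=l$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H.~Bass and A.~Lubotzky, \emph{Nonarithmetic superrigid groups: counterexamples to Platonov's conjecture}, Ann. of Math. 151 (2000).

\bibitem{Bau} G.~Baumslag, \emph{On the residual finiteness of generalised free products of nilpotent groups}, Trans. Amer. Math. Soc. 106 (1963).

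\bibitem{Br16} M.~R. Bridson, \emph{The strong profinite genus of a finitely presented group can be infinite}, J. Eur. Math. Soc. 18 (2016).

\bibitem{Br20} M.~R. Bridson, \emph{The homology of groups, profinite completions, and echoes of Gilbert Baumslag}, in Elementary Theory of Groups and Group Rings, and Related Topics, De Gruyter, 2020.

\bibitem{Br25} M.~R. Bridson, \emph{Chasing finite shadows of infinite groups through geometry}, arXiv:2504.11684.

\bibitem{BG} M.~R. Bridson and F.~J. Grunewald, \emph{Grothendieck's problems concerning profinite completions and representations of groups}, Ann. of Math. 160 (2004).

\bibitem{BR} M.~R. Bridson and A.~W. Reid, \emph{Relatively hyperbolic groups, Grothendieck pairs, and uncountable profinite ambiguity among fibre products}, arXiv:2507.15009.

\bibitem{BM} M.~Burger and S.~Mozes, \emph{Lattices in product of trees}, Publ. Math. Inst. Hautes \'Etudes Sci. 92 (2000).

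\bibitem{Ech} D.~Echtler, \emph{Grothendieck pairs, functors and profinite invariants}, arXiv:2610.38991.

\bibitem{FF} F.~Fournier-Facio, \emph{Profinite isomorphisms, stable commutator length, and fixed point properties}, arXiv:2603.12095.

\bibitem{Fun} L.~Funar, \emph{Torus bundles not distinguished by TQFT invariants}, Geom. Topol. 17 (2013).

\bibitem{Gro} A.~Grothendieck, \emph{Repr\'esentations lin\'eaires et compactification profinie des groupes discrets}, Manuscripta Math. 2 (1970).

\bibitem{GJZ} F.~Grunewald, A.~Jaikin-Zapirain and P.~A. Zalesskii, \emph{Cohomological goodness and the profinite completion of Bianchi groups}, Duke Math. J. 144 (2008).

\bibitem{Hem} J.~Hempel, \emph{Some 3-manifold groups with the same finite quotients}, arXiv:1409.3509.

\bibitem{JL} A.~Jaikin-Zapirain and A.~Lubotzky, \emph{Some remarks on Grothendieck pairs}, arXiv:2401.02229.

\bibitem{LR} D.~D. Long and A.~W. Reid, \emph{Grothendieck's problem for 3-manifold groups}, Groups Geom. Dyn. 5 (2011).

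\bibitem{Piw} P.~Piwek, \emph{Profinite rigidity properties of central extensions of 2-orbifold groups}, arXiv preprint, 2023.

\bibitem{PT} V.~P. Platonov and O.~I. Tavgen', \emph{On the Grothendieck problem of profinite completions of groups}, Dokl. Akad. Nauk SSSR 288 (1986).

\bibitem{Rat} D.~Rattaggi, \emph{A finitely presented torsion-free simple group}, J. Group Theory 10 (2007).

\bibitem{Ser} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{Str} R.~Strebel, \emph{A remark on subgroups of infinite index in Poincar\'e duality groups}, Comment. Math. Helv. 52 (1977).

\bibitem{Sun} H.~Sun, \emph{All finitely generated 3-manifold groups are Grothendieck rigid}, Groups Geom. Dyn. 17 (2023).

\bibitem{Wise} D.~T. Wise, \emph{Complete square complexes}, Comment. Math. Helv. 82 (2007).

\end{thebibliography}

\end{document}
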